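\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\bp}{{\bar\partial}}
\newcommand{\G}{{\cal G}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ndet}{\operatorname{det}_1}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1:}\hspace*{1em}}{\hspace*{\fill}$\square$\medskip}

\begin{document}
\title{Determinants on critical planar graphs\\ and Jensen's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kenyon's formulas for the determinants of the
Laplacian and the $\bp$ operator on a periodic isoradial graph.

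We insert a complex parameter in $\bp$ and apply Jensen's formula in that
parameter. On the unit circle the operator is triangular. Off the circle it
has explicit null vectors, and a degree count shows that they account for
all the zeros. The computation uses no inverse operator and no deformation
of the graph.
\end{abstract}

\section{Introduction}
Let $\G$ be a periodic planar graph drawn isoradially, so that each edge $e$
is a diagonal of a unit rhombus having angle $2\theta(e)$ at the ends of $e$.
Its {\bf Laplacian} is
$$\Delta F(v)=\sum_{v'\sim v}\tan\theta(vv')\,(F(v)-F(v')).$$
If $\G$ is bipartite it also carries a {\bf $\bp$ operator}, taking functions
on black vertices to functions on white vertices. The entry $\bp(w,b)$ has
modulus $2\sin\theta(wb)$ and the direction of the edge from $w$ to $b$.

Kenyon \cite{Ken} found that the determinant per vertex, $\ndet$, of either
operator can be read off from the angles. In the statements, $N$ counts the
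vertices modulo periods, the sums run over the edges modulo periods, and
$$L(\theta)=-\int_0^\theta\log(2\sin t)\,dt
=\frac12\sum_{k\ge1}\frac{\sin 2k\theta}{k^2}$$
is the Lobachevsky function.

\begin{thm}[Kenyon]\label{trees}
On a periodic isoradial graph,
$$\log\ndet\Delta=\frac1N\sum_e\left(\frac2\pi L(\theta)
+\frac2\pi L\Big(\frac\pi2-\theta\Big)+\frac{2\theta}\pi\log\tan\theta\right).$$
\end{thm}

\begin{thm}[Kenyon]\label{dimers}
On a periodic bipartite isoradial graph,
$$\log\ndet\bp=\frac1N\sum_e\left(\frac1\pi L(\theta)
+\frac\theta\pi\log(2\sin\theta)\right).$$
\end{thm}

We define $\ndet$ by the usual Fourier integral, which for $\bp$ gives the
partition function per site of the toroidal dimer model \cite{KOS}. In
\cite{Ken} it is defined instead by a differential equation. The last section
checks that the two definitions agree, so the theorems are proved in both senses.

The proof in \cite{Ken} constructs $\bp^{-1}$ and the Green's function as
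contour integrals, finds their asymptotics, and then integrates along a
deformation that flattens the rhombi. De Tili\`ere \cite{dT} obtained the
formula for the toroidal partition function by combining these ingredients
with the convergence of the inverses on large tori. Later generalizations
\cite{BCT,BBS} work with the spectral curve and the theory of Harnack curves.
Our proof of Theorem \ref{dimers} replaces this material by Jensen's formula,
the angle sum of a polygon, and the fact that a polynomial has no more roots
than its degree. We neither use nor reprove the local formulas of \cite{Ken}
for the inverses.

Several ingredients have earlier sources. The family of operators below is
built from the discrete exponentials of Kenyon and Mercat \cite{Ken,Mer}. It
amounts to the M\"obius action on isoradial weights studied by Kenyon and
Okounkov \cite[\S5]{KO}. The matchings $M_z$ are the known extremal matchings
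\cite{GK,BCT}. Jensen's formula is a standard route from Mahler measures to
dilogarithms \cite{Lal,Van}, where it is applied in one of the torus
variables. Our count is related to the maximality of the area of the amoeba
and coamoeba of a Harnack curve \cite{MR,Nis}. What appears to be new is to
apply Jensen's formula in the M\"obius parameter, and to locate the zeros by
counting them on average.

The sections are arranged as follows.
\begin{itemize}
\item Section \ref{defs}. Notation for rhombi and periodic operators.
\item Section \ref{family}. The operators $\bp_z$, their determinant on the
unit circle, and their zeros.
\item Section \ref{detscn}. Proof of Theorem \ref{dimers}.
\item Section \ref{lapscn}. Proof of Theorem \ref{trees}.
\item Section \ref{compare}. Comparison with the definition in \cite{Ken}.
The earlier sections do not depend on it.
\end{itemize}

\section{Periodic isoradial graphs}\label{defs}
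\subsection{Rhombi}
An embedding of $\G$ is {\bf isoradial} if each face is inscribed in a circle
of radius $1$ whose center lies in the closed face. We place the vertices of
the dual graph $\G^*$ at these centers. An edge $e$ and its dual are then the
diagonals of a unit rhombus $R(e)$. The half-angles $\theta(e)$ satisfy
\begin{equation}\label{angles}
\sum_{e\text{ at }v}\theta(e)=\pi,\qquad
\sum_{e\text{ around }f}\Big(\frac\pi2-\theta(e)\Big)=\pi
\end{equation}
at each vertex $v$ and each face $f$. We allow $\theta=0$, with $0\log0=0$.
For $\bp$ we also allow {\bf degenerate} embeddings, in which some edges have
$\theta=\pi/2$ and length zero. The direction of such an edge is that of the
bisector of its rhombus angle.

Consecutive edges $e,e'$ at a vertex make an angle $\theta(e)+\theta(e')$.
The interior angles of a simple cycle of length $\ell$ add up to
$(\ell-2)\pi$. This remains true in the degenerate case, by (\ref{angles})
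and Euler's formula.

\subsection{The normalized determinant}
Let $\Lambda$ be the lattice of periods and $\G_1=\G/\Lambda$, a graph on the
torus with $N$ vertices. In the bipartite case we take $\Lambda$ to preserve
the colors, passing to a sublattice of index $2$ if necessary.

Let $\T$ be the torus of unitary characters of $\Lambda$, with Haar
probability measure $d\chi$. A function is {\bf $\chi$-periodic} if
$F(v+\lambda)=\chi(\lambda)F(v)$ for $\lambda\in\Lambda$. Such a function is
determined by its values on a fundamental domain, where we take all norms and
inner products. A periodic operator $A$ of finite range acts on
$\chi$-periodic functions by a finite matrix $A(\chi)$. When this matrix is
square we set
\begin{equation}\label{mdef}
m(A)=\int_\T\log|\det A(\chi)|\,d\chi,\qquad \log\ndet A=\frac{m(A)}N.
\end{equation}
For $\bp$, the matrix is the black-to-white block while $N$ counts both
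colors. This is the normalization of Kenyon's formula.

\section{The operators $\bp_z$}\label{family}
\subsection{Definition}
Suppose $\G$ is bipartite. For an edge $e=wb$ with $w$ white, list the
corners of $R(e)$ counterclockwise as $w,x,b,y$, and put
$$\alpha_e=x-w=b-y,\qquad \beta_e=y-w=b-x=e^{2i\theta(e)}\alpha_e.$$
Then $\bp(w,b)=i(\alpha_e-\beta_e)$. At a vertex of either color,
\begin{equation}\label{next}
\beta_e=\alpha_{e'}\quad\text{when $e'$ is the next edge counterclockwise
from $e$.}
\end{equation}
Let $I_e$ be the open arc of the unit circle from $\alpha_e$ to $\beta_e$, of
length $2\theta(e)$. The arcs of the edges at a vertex partition the circle,
apart from their endpoints. By (\ref{angles}), $\G_1$ has
$n=\frac1\pi\sum_e\theta(e)$ vertices of each color.

For $z\in\C$ different from all the $\bar\alpha_e$, let $\bp_z$ be the
periodic operator whose entry on the edge $e$ is
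$$\bp_z(e)=\frac{i(\alpha_e-\beta_e)}{(1-\alpha_ez)(1-\beta_ez)}.$$
In particular $\bp_0=\bp$.

\subsection{On the unit circle}
For $|z|=1$ the set $M_z=\{e:\bar z\in I_e\}$ contains exactly one edge at
each vertex, so it is a periodic perfect matching.

\begin{lemma}\label{circle}
For $|z|=1$ different from all the $\bar\alpha_e$,
$$m(\bp_z)=\sum_{e\in M_z/\Lambda}\log|\bp_z(e)|.$$
\end{lemma}

\begin{proof}
Write $\alpha_ez=e^{2is}$ and $\beta_ez=e^{2it}$ with $s,t\in(0,\pi)$. Then
$e\in M_z$ exactly when $t<s$, and
$$z\,\bp_z(e)=\frac i{1-\alpha_ez}-\frac i{1-\beta_ez}=\frac{\cot t-\cot s}2.$$
So the entries of $z\bp_z$ are positive on $M_z$ and nonpositive elsewhere,
and each row sums to zero by (\ref{next}). Identify each black vertex with
its partner in $M_z$. Then $z\bp_z=D(I-S)$, where $D$ is diagonal with entries
$|\bp_z(e)|$, $e\in M_z$, and $S$ is a periodic stochastic matrix. We must
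show that $m(I-S)=0$.

We claim that the Markov chain $S$ in the plane never returns to its starting
point. Otherwise $\G$ contains a simple cycle $e_1,f_1,\dots,e_k,f_k$ with
$e_j\in M_z$ and $f_j\notin M_z$. Let $\phi(e)$ be the argument of the
midpoint of $zI_e$, chosen as $s+t-\pi$ on $M_z$ and as $s+t$ off $M_z$. If
$e\in M_z$ and $f\notin M_z$ share a vertex, the counterclockwise angle from
$e$ to $f$ is $\phi(f)-\phi(e)$, because the arcs $zI_f$ at that vertex fill
$(2t_e,2s_e)$ in order. Hence the angles on the right side of the cycle add
up to
$$\sum_j\big(\phi(f_j)-\phi(e_j)\big)
+\sum_j\big(2\pi-\phi(f_j)+\phi(e_{j+1})\big)=2k\pi.$$
For a simple cycle of length $2k$ this sum is $(2k\pm2)\pi$, which proves the
claim.

Thus $\int\tr S(\chi)^k\,d\chi=\sum_{w\bmod\Lambda}S^k(w,w)=0$ for all
$k\ge1$, and expanding the logarithm gives $m(I-\rho S)=0$ for $0<\rho<1$.
Each eigenvalue $\mu$ of $S(\chi)$ has $|\mu|\le1$, so
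$|1-\rho\mu|^2/\rho=\rho^{-1}-2\Re\mu+\rho|\mu|^2$ decreases as
$\rho\uparrow1$. By monotone convergence, $m(I-S)=0$.
\end{proof}

\subsection{Null vectors}
Let $|z|\ne1$. For a unit vector $a$, define another unit vector by
$$a^z=\frac{a-\bar z}{1-az}=a\,\frac{\overline{1-az}}{1-az}.$$
Then $(1-|z|^2)\,\bp_z(e)=i(\alpha_e^z-\beta_e^z)$.

Orient the rhombus sides away from white vertices and towards black ones, so
that as vectors they are the $\alpha_e$ and $\beta_e$. Define $g_z$ on the
vertices of $\G$ and $\G^*$ to be $1$ at a base vertex and to be divided by
$a^z$ along each oriented side $a$. This is consistent, since opposite sides
of a rhombus are equal. The function $g_z$ has modulus $1$ and periodic
ratios, so it is $\gamma(z)$-periodic for some $\gamma(z)\in\T$. By
(\ref{next}),
$$(1-|z|^2)\,(\bp_zg_z)(w)=i\,g_z(w)\sum_{e\text{ at }w}
\Big(\frac1{\beta_e^z}-\frac1{\alpha_e^z}\Big)=0.$$
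Also $a^{1/\bar z}=(\bar z/z)/a^z$ for $z\ne0$, and a path from $v$ to
$v+\lambda$ follows as many sides forwards as backwards. Therefore
\begin{equation}\label{null}
\det\bp_z(\gamma(z))=0,\qquad \gamma(1/\bar z)=\gamma(z)^{-1}.
\end{equation}

Regard $d\chi$ as an area form, and let $\omega$ be its pullback under
$\gamma$ to the open unit disk.

\begin{lemma}\label{area}
With a suitable orientation of $\T$, for $r<1$ we have
$$\int_{|z|<r}\omega=\frac1\pi\sum_e\sum_{k\ge1}
\frac{r^{2k}\sin2k\theta(e)}k.$$
\end{lemma}

\begin{proof}
Put $\psi_a(z)=\arg(1-az)$, so that $1/a^z=\bar a\,e^{2i\psi_a}$. Fix $z$ and
send each rhombus vertex $v$ to the point $\frac12\,d\arg g_z(v)$ of the
cotangent plane at $z$. The rhombus $R(e)$ goes to a parallelogram with sides
$d\psi_{\alpha_e}$ and $d\psi_{\beta_e}$. Translation by $\lambda$ becomes
translation by $\xi_\lambda=\frac12\,d\arg\gamma(z)(\lambda)$. Computing the
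signed area of the image of a fundamental domain in two ways gives
$$\xi_{\lambda_1}\wedge\xi_{\lambda_2}
=\sum_e d\psi_{\alpha_e}\wedge d\psi_{\beta_e}$$
for a positive basis $\lambda_1,\lambda_2$ of $\Lambda$. The left side is
$\pm\pi^2\omega$. Orient $\T$ so that
$\omega=\pi^{-2}\sum_e d\psi_{\beta_e}\wedge d\psi_{\alpha_e}$. Since
$\psi_a(re^{i\varphi})=-\sum_k\frac{r^k}k\sin k(\varphi+\arg a)$, we have
$$\oint_{|z|=r}\psi_{\beta_e}\,d\psi_{\alpha_e}
=\pi\sum_{k\ge1}\frac{r^{2k}\sin2k\theta(e)}k,$$
and Stokes' theorem finishes the proof.
\end{proof}

\subsection{Counting the zeros}
Let $E_+$ be the set of edges of $\G_1$ with $\theta>0$. The other edges have
weight zero. Put
$$Q_\chi(z)=\det\bp_z(\chi)\prod_{e\in E_+}(1-\alpha_ez),\qquad
Z(\chi)=\{z:0<|z|<1,\ \gamma(z)=\chi\}.$$
By change of variables, for any measurable $h\ge0$ on the disk,
\begin{equation}\label{change}
\int_\T\sum_{z\in Z(\chi)}h(z)\,d\chi=\int_{|z|<1}h\,|\omega|.
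\end{equation}

\begin{lemma}\label{zeros}
The function $Q_\chi$ is a polynomial. For almost every $\chi$, its roots in
the closed unit disk are the points of $Z(\chi)$, and they are simple.
Moreover $\omega\ge0$.
\end{lemma}

\begin{proof}
Suppose the white vertex $w$ meets $p$ edges of $E_+$. Multiply row $w$ by
the $p$ corresponding factors $1-\alpha_ez$. By (\ref{next}), its entries
become polynomials of degree at most $p-2$. So $Q_\chi$ is a polynomial of
degree at most
$$q=|E_+|-2n.$$
By Lemma \ref{circle} it is nonzero for almost every $\chi$.

By (\ref{null}), $Q_\chi$ vanishes on $Z(\chi)$, and also outside the disk at
the points $1/\bar z$ with $z\in Z(\chi^{-1})$. Hence
\begin{equation}\label{count}
|Z(\chi)|+|Z(\chi^{-1})|\le q\quad\text{for almost every }\chi.
\end{equation}
Integrate over $\chi$. Using (\ref{change}), Lemma \ref{area} and the series
$\sum_k\frac1k\sin2k\theta=\frac\pi2-\theta$ for $0<\theta<\pi$, we get
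$$q\ \ge\ 2\int_{|z|<1}|\omega|\ \ge\ 2\lim_{r\uparrow1}\int_{|z|<r}\omega
\ =\ \sum_{e\in E_+}\Big(1-\frac{2\theta(e)}\pi\Big)\ =\ q.$$
So $\omega\ge0$, and (\ref{count}) is an equality almost everywhere. For such
$\chi$ we have found $q$ distinct roots of $Q_\chi$. They are therefore
simple, and there are no others.
\end{proof}

\section{Determinant of $\bp$}\label{detscn}
\begin{proof}[Proof of Theorem \ref{dimers}]
Apply Jensen's formula to $Q_\chi$. Each $\log|1-\alpha_ez|$ has mean zero on
the unit circle, so by Lemma \ref{zeros}, for almost every $\chi$,
$$\log|\det\bp(\chi)|=\int_{|z|=1}\log|\det\bp_z(\chi)|\,\frac{|dz|}{2\pi}
-\sum_{z\in Z(\chi)}\log\frac1{|z|}.$$
Integrate over $\chi$. We may exchange the integrals because $|Q_\chi(z)|$ is
bounded for $|z|=1$. With (\ref{change}) this gives
$$m(\bp)=\int_{|z|=1}m(\bp_z)\,\frac{|dz|}{2\pi}
-\int_{|z|<1}\log\frac1{|z|}\;\omega.$$

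By Lemma \ref{circle}, the edge $e$ contributes to the first integral when
$\bar z=\alpha_ee^{2it}$ with $0<t<\theta$. Its contribution is
$$\frac1\pi\int_0^\theta\log\frac{2\sin\theta}{2\sin t\cdot2\sin(\theta-t)}\,dt
=\frac\theta\pi\log(2\sin\theta)+\frac2\pi L(\theta).$$
By Lemma \ref{area}, the second integral is
$$\int_0^1\frac{dr}r\int_{|z|<r}\omega
=\frac1\pi\sum_e\sum_{k\ge1}\frac{\sin2k\theta}{2k^2}
=\frac1\pi\sum_eL(\theta).$$
Subtracting gives the theorem.
\end{proof}

\section{Determinant of the Laplacian}\label{lapscn}
Now let $\G$ be any periodic isoradial graph, and orient its edges
periodically. If $e$ runs from $v$ to $v'$, with the face $f$ on its right
and $f'$ on its left, set
$$\nabla F(e)=F(v')-F(v),\qquad \nabla'H(e)=H(f')-H(f).$$
Then $\nabla^*\nabla'=0$, and $\Delta=\nabla^*C\nabla$ where $C$ is diagonal
with entries $\tan\theta(e)$.

Draw $\G$ and $\G^*$ together, color their vertices black, and add a white
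vertex at the center of each rhombus. After scaling by $2$ this is a bipartite
isoradial graph, possibly degenerate. Each $R(e)$ is cut into four rhombi,
with half-angles $\theta,\theta,\frac\pi2-\theta,\frac\pi2-\theta$. If $u_e$
is the unit vector along $e$, the $\bp$ operator of the new graph is
$$\bp=\operatorname{diag}(2u_e\cos\theta(e))\cdot B,\qquad
B=\begin{pmatrix}C\nabla&i\nabla'\end{pmatrix}.$$
The next lemma is an algebraic form of Temperley's correspondence between
trees and dimers \cite{KPW}. We prove it with a tree--cotree decomposition
\cite{Epp}.

\begin{lemma}\label{temperley}
We have $m(B)=m(\Delta)$.
\end{lemma}

\begin{proof}
Take a spanning tree of $\G_1$. Its complement in the torus is connected, so
some spanning tree of $\G_1^*$ does not cross it. By Euler's formula two edges
are used by neither tree. Add one to each. This partitions the edges into sets
$A$ and $A'$, where $A$ is a connected spanning subgraph of $\G_1$ with one
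cycle, and the dual of $A'$ is such a subgraph of $\G_1^*$. Neither cycle
separates the torus, since it is not crossed by the other spanning tree. So
their homology classes $\lambda,\lambda'\in\Lambda$ are nonzero.

Let $P,P'$ be the restrictions of an edge function to $A,A'$. Expanding along
leaves until only the cycle remains gives
$|\det(P\nabla)(\chi)|=|1-\chi(\lambda)|$, so $m(P\nabla)=0$. Likewise
$m(P'\nabla')=0$. Now
$$\begin{pmatrix}\nabla^*\\P'\end{pmatrix}B
=\begin{pmatrix}\Delta&0\\P'C\nabla&iP'\nabla'\end{pmatrix},$$
and at each $\chi$ the determinant of the first factor has modulus
$|\det(P\nabla)(\chi)|$. Apply $m$ to both sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trees}]
By Lemma \ref{temperley}, $m(\Delta)=m(\bp)-\sum_e\log(2\cos\theta)$. By
Theorem \ref{dimers}, each edge of $\G_1$ contributes
$$\frac2\pi L(\theta)+\frac2\pi L\Big(\frac\pi2-\theta\Big)
+\frac{2\theta}\pi\log(2\sin\theta)
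+\Big(1-\frac{2\theta}\pi\Big)\log(2\cos\theta)-\log(2\cos\theta).$$
The last three terms add up to $\frac{2\theta}\pi\log\tan\theta$.
\end{proof}

\section{The two definitions}\label{compare}
\subsection{Kenyon's rules}
Consider a smooth family of nondegenerate isoradial embeddings of one periodic
graph, with a dot for the derivative in the parameter $t$. In \cite{Ken} the
normalized determinants are required to satisfy
\begin{align}
N\frac d{dt}\log\ndet\bp&=\Re\sum_{e=wb}\bp^{-1}(b,w)\,\dot\bp(w,b),
\label{rule1}\\
N\frac d{dt}\log\ndet\Delta&=-\sum_{e=vv'}\big(G(v,v')+G(v',v)\big)\,\dot c(e),
\label{rule2}
\end{align}
where $c=\tan\theta$. Here $\bp^{-1}$ is the inverse that tends to zero at
infinity. The Green's function $G(v,\cdot)$ has Laplacian $1_v$, vanishes at
$v$ and grows at most logarithmically.

The constants are fixed in the flat limit. If all half-angles tend to $0$ or
$\pi/2$, with $k$ of them tending to $\pi/2$, then
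$$N\log\ndet\bp\to\frac k2\log2,\qquad
N\log\ndet\Delta-\sum_e\frac{2\theta}\pi\log\tan\theta\to0.$$
Degenerate embeddings receive their values as limits. To reach a flat limit
from a given embedding, rotate it so that no rhombus side is vertical, replace
each side $a$ by the unit vector along $\Re a+it\Im a$, and let $t$ decrease
from $1$ to $0$.

The formulas we have proved are continuous and have these limits, since
$L(0)=L(\pi/2)=0$. So the two definitions agree once we show that
(\ref{mdef}) obeys (\ref{rule1}) and (\ref{rule2}). This is differentiation
under the integral sign, for which we need one estimate.

\subsection{An estimate}
If $h$ is $\chi$-periodic, then $(\chi(\lambda)-1)h(v)$ is the sum of the
increments of $h$ along a path from $v$ to $v+\lambda$. Hence
\begin{equation}\label{poincare}
\dist(\chi,1)\,\|h\|=O(\|\nabla h\|),
\end{equation}
and the same holds for $\nabla'$. The following lemma is a quantitative
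version of the geometric uniqueness argument in \cite[\S4.1]{Ken}.

\begin{lemma}\label{bound}
For a nondegenerate bipartite embedding, $\|\bp(\chi)^{-1}\|=O(1/\delta)$,
where $\delta=\dist(\chi,\{1,\gamma(0)\})>0$. The bound is locally uniform in
the embedding.
\end{lemma}

\begin{proof}
Orient the edges from white to black. For $\chi\ne1$ the maps $\nabla(\chi)$
and $\nabla'(\chi)$ are injective with orthogonal images, and by Euler's
formula these images span. So every $\chi$-periodic edge function is
$\sigma=\nabla h+\nabla'H$. From
$\|\nabla h\|^2=\langle\nabla^*\sigma,h\rangle$ and (\ref{poincare}),
\begin{equation}\label{hodge}
\|\sigma-\nabla'H\|=O\big(\|\nabla^*\sigma\|/\dist(\chi,1)\big).
\end{equation}
The function $H$ maps each face $v^*$ of $\G^*$ to a polygon. The signed areas
of these polygons sum to zero over $v\in\G_1$, because the term
$\frac12\Im(\overline{H(x)}H(y))$ of a dual edge $xy$ is periodic and occurs
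twice with opposite signs.

Let $F$ be $\chi$-periodic on the black vertices, with $\|F\|=1$ and
$\eps=\|\bp F\|$. We must bound $\eps/\delta$ from below, and may assume
$\eps\le\delta$. With $w,x,b,y$ the corners of $R(e)$, put
$$\sigma_1(e)=(y-x)F(b),\qquad
\sigma_2(e)=\frac{\sigma_1(e)}{g_0(w)}
=-\overline{(y-x)}\,\frac{F(b)}{g_0(b)}.$$
These have multipliers $\chi$ and $\chi/\gamma(0)$. Both sum to zero at black
vertices, and to a number of modulus $|\bp F(w)|$ at $w$. By (\ref{hodge}),
$\sigma_j=\nabla'H_j+O(\eps/\delta)$. Up to errors $O(\eps/\delta)$, the
polygons $H_1(w^*)$ and $H_2(w^*)$ differ by a rotation and a translation,
while $H_1(b^*)$ and $H_2(b^*)$ are copies of $b^*$ scaled by $|F(b)|$, with
opposite orientations. Subtracting the two area sums gives
$$2\sum_b|F(b)|^2\operatorname{area}(b^*)=O(\eps/\delta).$$
This suffices, since
$\operatorname{area}(b^*)=\frac12\sum_{e\text{ at }b}\sin2\theta(e)>0$.
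\end{proof}

\subsection{Differentiating the integral}
\begin{prop}
For nondegenerate embeddings, $\bp^{-1}$ and $G$ exist and are unique, and the
determinants (\ref{mdef}) satisfy (\ref{rule1}) and (\ref{rule2}).
\end{prop}

\begin{proof}
Let $1_v^\chi$ be the $\chi$-periodic function equal to $1$ at $v$ and to $0$
off the orbit of $v$, so that $\int1_v^\chi\,d\chi=1_v$. Since $1/\delta$ is
integrable on $\T$, Lemma \ref{bound} shows that
$$\bp^{-1}(b,w)=\int_\T\big(\bp(\chi)^{-1}1_w^\chi\big)(b)\,d\chi$$
defines an inverse. It tends to zero by the Riemann--Lebesgue lemma. A bounded
null function of $\bp$ has Fourier transform supported on $\{1,\gamma(0)\}$.
So on each orbit it is an exponential polynomial, and it tends to zero only if
it vanishes. This gives uniqueness.

The points $1$ and $\gamma(0)$ sweep out a null set as $t$ varies. For every
other $\chi$, the function $\log|\det\bp(\chi)|$ is smooth in $t$, with
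derivative
$$\Re\tr\big(\dot\bp(\chi)\bp(\chi)^{-1}\big)
=\Re\sum_{e=wb}\dot\bp(w,b)\big(\bp(\chi)^{-1}1_w^\chi\big)(b).$$
By Lemma \ref{bound} this is integrable in $(t,\chi)$ over compact intervals
of $t$. Fubini's theorem gives (\ref{rule1}).

For the Laplacian put $\delta=\dist(\chi,1)$. By (\ref{angles}) a face has at
most one edge with $\theta=0$, so the edges of positive conductance connect
$\G$. Hence $\|\nabla h\|^2=O(\langle\Delta h,h\rangle)$, locally uniformly in
$t$. By (\ref{poincare}), the function $h_v=\Delta(\chi)^{-1}1_v^\chi$
satisfies $\|h_v\|=O(\delta^{-2})$ and $\|\nabla h_v\|=O(\delta^{-1})$. Put
$$G(v,v')=\int_\T\big(h_v(v')-h_v(v)\big)\,d\chi.$$
The integrand is $O(\min(|v-v'|\delta^{-1},\delta^{-2}))$, so $G$ grows at
most logarithmically and is a Green's function. As above, the difference of
two Green's functions is a polynomial on each orbit. It is then periodic by
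the growth bound, constant because it is harmonic, and zero because it
vanishes at $v$. Finally, for $\chi\neq1$,
$$\frac d{dt}\log\det\Delta(\chi)
=-\sum_{e=vv'}\dot c(e)\big(h_v(v')-h_v(v)+h_{v'}(v)-h_{v'}(v')\big)
=O(\delta^{-1}),$$
and integrating over $\chi$ gives (\ref{rule2}).
\end{proof}

\end{document}
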